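\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\vecalpha}{{\vec\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\lead}{\mathit{lead}}
\newcommand{\res}{\mathit{res}}
\newcommand{\round}{\mathit{round}}
\newcommand{\votes}{\mathit{votes}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\fpt}{\mathrm{FPT}}
\newcommand{\wone}{\mathrm{W}[1]}

\begin{document}

\title{The Approximability of Bribery\\ under Borda and Other Scoring Rules}
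\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In the bribery problem, we want to make a given candidate win an
  election by rewriting as few votes as possible. We determine how well
  this problem can be approximated under the Borda rule. For $m$
  candidates, we give a deterministic algorithm with approximation ratio
  $O(\log m/\log\log m)$, and prove that this order of growth is optimal
  unless $\fpt=\wone$. If the optimum $k$ is at least $\log m$, the
  algorithm bribes $k+O(\sqrt{k\log m})$ voters, and this error term is
  optimal unless $\p=\np$. The algorithmic guarantees hold for every
  scoring rule whose average score is bounded away from its top score.
  For unrestricted scoring vectors, we show that even the ratio
  $m^{1-\eps}$ is $\np$-hard to achieve.
\end{abstract}

\section{Introduction}\label{sec:intro}

The result of an election tells us who won, but it does not tell us how
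close the other candidates came to winning. A natural way to measure this
is to count the voters who would have to vote differently for a given
candidate to win. A campaign manager needs this number to plan a
campaign, an auditor needs it to decide how many ballots to
check~\cite{xia}, and it has been proposed as a measure of the success of
losing candidates~\cite{fst}.

Computing this number is the {\em bribery} problem of Faliszewski,
Hemaspaandra, and Hemaspaandra~\cite{fhh}. In its basic form, all voters
have the same weight and the same price, and a bribed voter casts
whichever vote the briber asks for. The problem is easy for plurality,
but it is $\np$-hard for the Borda rule~\cite{bfhss}. Approximating
bribery under scoring rules was put forward as a research direction soon
after the model was introduced~\cite{fhhr}.

The strongest result in this direction that we know of is due to Keller,
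Hassidim, and Hazon~\cite{khh18,khh19}. For a broad family of scoring
rules, which includes Borda, their randomized algorithm bribes
$k+\widetilde O(\sqrt k)$ voters whenever $k$ voters suffice. However,
the $\widetilde O$ hides factors that are polylogarithmic in the size of
the election, and these factors dominate when the election is close. To
the best of our knowledge, it has remained open whether bribery under
Borda has a constant-factor approximation algorithm, whether the
square-root error is necessary, and whether all scoring rules can be
handled. Much more is known about {\em shift bribery}~\cite{efs}, where a
bribed voter only moves the preferred candidate up. For that problem,
Elkind and Faliszewski~\cite{ef} gave a 2-approximation algorithm for all
scoring rules, and Faliszewski, Manurangsi, and Sornat~\cite{fms} later
gave an approximation scheme.

In this paper we answer the three questions above. Our main result is
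that the best approximation ratio for bribery under Borda, with $m$
candidates, is $\Theta(\log m/\log\log m)$, assuming $\fpt\ne\wone$. In
particular, no constant ratio is possible. Our algorithm is deterministic
and takes the scoring vector as part of its input. For $k\ge\log m$ it
bribes $k+O(\sqrt{k\log m})$ voters, and we show that this error term,
including its logarithmic factor, is optimal unless $\p=\np$.

The algorithm grows out of the central idea of~\cite{ef}. A cheap
solution can exist only if no rival is far ahead. Hence one may ignore
who the rivals are and greedily buy points for the preferred candidate;
two such purchases, the second made in the election left by the first,
suffice for shift bribery. In our problem the greedy purchase can be
almost worthless, because an optimal solution may work by demoting the
rivals. Our observation is that its failure is informative. After a
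failed greedy purchase, the preferred candidate receives nearly the top
score from {\em every} voter. A dangerous rival can then fall
substantially behind him in only a small fraction of the votes, and this
lets us choose a small second set of voters that works against all rivals
at once. To obtain the additive guarantee, we apply this two-pass
procedure to an election in which the leads have first been reduced by
rounding a linear program.

The constants in our guarantees depend on how far the average entry of
the scoring vector is from its top entry. We show that some such
dependence is unavoidable: for unrestricted scoring vectors, it is
$\np$-hard to do much better than to bribe everybody. Thus, the results
of~\cite{ef,fms} for all scoring rules have no analogue for bribery. The
paper ends with some open questions.

\section{Preliminaries}\label{sec:prelim}

This section fixes our notation and states the problem. We write $[n]$
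for $\{1,\dots,n\}$.

\medskip\noindent
\textbf{Elections.}\quad
An {\em election} $E=(C,V)$ consists of a set $C$ of $m$ candidates and a
collection $V$ of $n$ voters. The {\em vote} of a voter is a strict
ranking of $C$. We assume $m\ge3$, as bribery with two candidates is
trivial. One candidate, $p$, is {\em preferred}, and the others are his
{\em rivals}.

\medskip\noindent
\textbf{Scoring Rules.}\quad
A rational vector $\vecalpha=(\alpha_1,\dots,\alpha_m)$ with
$\alpha_1\ge\dots\ge\alpha_m$ defines the {\em scoring rule}
$\calR_\vecalpha$. If voter $v$ ranks $c$ in position $j$, she gives him
the score $s_v(c)=\alpha_j$. All candidates with the highest total score
are {\em winners}. We disregard constant vectors, under which everybody
wins, and apply an affine transformation so that $\alpha_1=1$ and
$\alpha_m=0$. With this normalization, {\em Borda} is given by
$\alpha_j=(m-j)/(m-1)$.

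We call $\beta_j=1-\alpha_j$ the {\em penalty} of position $j$, and we
define the {\em spread} of $\vecalpha$ as
\[
  \gamma=\frac1{m-1}\sum_{j=2}^m\beta_j .
\]
We always have $\frac1{m-1}\le\gamma\le1$. Borda has $\gamma>\frac12$,
and so does every convex scoring vector, such as those of plurality and
of the Dowdall rule.

For a rival $c$, let $z_v(c)=s_v(c)-s_v(p)\in[-1,1]$. The {\em lead} of
$c$ is $d_E(c)=\sum_{v\in V}z_v(c)$, and we set
$\lead(E)=\max_{c\ne p}d_E(c)$. Thus, $p$ is a winner if and only if
$\lead(E)\le0$.

\medskip\noindent
\textbf{The Bribery Problem.}\quad
We use the optimization version of the problem from~\cite{fhh}.

\begin{definition}
  An instance of $\calR_\vecalpha$-\textsc{bribery} is a triple
  $I=(C,V,p)$. A {\em bribery} of {\em size} $t$ selects $t$ voters and
  assigns an arbitrary new vote to each of them. It is {\em successful}
  if $p$ is a winner of the resulting election. The goal is to find a
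  successful bribery of the smallest size; this size is denoted by
  $\opt(I)$.
\end{definition}

A set of voters is {\em sufficient} if it is the set selected by some
successful bribery. We write $|I|$ and $|\vecalpha|$ for the lengths of
the binary encodings of $I$ and $\vecalpha$.

\section{Scoring Rules}\label{sec:scoring}

This section presents our algorithm. Its additive error is described by
the function
\[
  \Delta(k,m)=
  \begin{cases}
    \dfrac{\ln m}{\ln(e\ln m/k)} & \text{if } 1\le k\le\ln m,\\[3mm]
    \sqrt{k\ln m} & \text{if } k>\ln m.
  \end{cases}
\]

\begin{theorem}\label{thm:main}
  There is a deterministic algorithm $\calB$ with running time
  $\poly(|I|,|\vecalpha|)$ that, for a scoring vector $\vecalpha$ of
  spread $\gamma$ and an instance $I$ of
  $\calR_\vecalpha$-\textsc{bribery} with $k=\opt(I)\ge1$, finds a
  successful bribery of size at most
  \[
    k+\frac{102}{\gamma}\,\Delta(k,m).
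  \]
\end{theorem}

The proof has three parts. Proposition~\ref{prop:twopass} gives a
two-pass algorithm $\calA$ whose cost is governed by the largest lead.
Proposition~\ref{prop:lp} shows how to make all leads small by bribing
only $\opt(I)$ voters. We then run the two procedures one after the
other. The vector $\vecalpha$ is fixed for the rest of the section.

We begin with the counterpart of Lemma~3.2 of~\cite{ef} for our problem.

\begin{lemma}\label{lem:lead}
  Let $I=(C,V,p)$ and $E=(C,V)$. Then $\lead(E)\le2\,\opt(I)$. Moreover,
  if the penalties of $p$ in some set of votes sum to at least
  $\lead(E)$, then moving $p$ to the top of these votes makes him a
  winner.
\end{lemma}
\begin{proof}
  Since $z_v(c)\in[-1,1]$, rewriting one vote lowers any lead by at most
  $2$. Moving $p$ to the top of a vote, while keeping the order of the
  rivals, raises his score by his penalty in that vote and does not raise
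  the score of any rival.
\end{proof}

We also need two rounding tools. Both are standard, but we prove them in
the form that we use. The first one selects voters. It combines pipage
rounding~\cite{as} with a pessimistic estimator~\cite{rag}, as
in~\cite{ho}.

\begin{lemma}\label{lem:round}
  Suppose we are given rational numbers $a_{cv}\in[0,1]$ for all rivals
  $c$ and voters $v$, a rational vector $x\in[0,1]^V$ whose entries sum
  to an integer $t$, and a rational $\eta>0$. In polynomial time we can
  find a set $S=\round(a,x,\eta)$ of $t$ voters such that every rival $c$
  satisfies
  \[
    \sum_{v\in S}a_{cv}\le
    \frac{\eta\sum_{v\in V}a_{cv}x_v+\ln m}{\ln(1+\eta)} .
  \]
\end{lemma}
\begin{proof}
  For $\xi\in[0,1]^V$, let $P_c(\xi)=\prod_v(1+\eta a_{cv}\xi_v)$ and
  $\Phi(\xi)=\sum_{c\ne p}P_c(\xi)/P_c(x)$. We start at $\xi=x$, where
  $\Phi(\xi)<m$. If $\xi$ is not integral, it has two fractional
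  coordinates, because its entries sum to $t$. Add $\theta$ to one of
  them and subtract $\theta$ from the other. Each $P_c$ becomes a
  polynomial in $\theta$ of degree at most two in which the coefficient
  of $\theta^2$ is nonpositive, so $\Phi$ is concave in $\theta$. Hence
  we can move to an endpoint of the interval of admissible values of
  $\theta$ without increasing $\Phi$. This makes one more coordinate
  integral and preserves the common denominator of the coordinates.

  After at most $n$ steps, $\xi$ is the indicator vector of a set $S$ of
  size $t$, and $P_c(\xi)\le mP_c(x)$ for all $c$. Since
  $(1+\eta)^b\le1+\eta b$ for $b\in[0,1]$, we get
  \[
    (1+\eta)^{\sum_{v\in S}a_{cv}}\le P_c(\xi)\le
    m\exp\Bigl(\eta\sum_v a_{cv}x_v\Bigr),
  \]
  and it remains to take logarithms.
\end{proof}

The second tool produces the new votes. A {\em $t$-plan} is a nonnegative
rational matrix $y=(y_{cj})$, indexed by the rivals $c$ and the positions
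$j=2,\dots,m$, in which every row and every column sums to $t$. Such
fractional votes are familiar from work on
manipulation~\cite{xcp,khh19}. We round them in the manner
of~\cite{st}, and split the result into votes as in~\cite{dknwx}.

\begin{lemma}\label{lem:votes}
  Given a $t$-plan $y$ with $t\in[n]$, in polynomial time we can find a
  list $\votes(y)$ of $t$ votes whose total contribution to the lead of
  each rival $c$ is at most $1-\sum_jy_{cj}\beta_j$.
\end{lemma}
\begin{proof}
  Let $Y_{cj}=\sum_{i\ge j}y_{ci}$. Consider a network in which each
  position $j\ge2$ is a source with supply $t$ and has an arc to a node
  $(c,j)$ for every rival $c$. There is an arc from $(c,j)$ to $(c,j-1)$
  with lower bound $\lfloor Y_{cj}\rfloor$, and $(c,1)$ is a sink with
  demand $t$. The plan $y$ defines a feasible flow, so we can find an
  integral one. It corresponds to an integral $t$-plan $y'$ whose suffix
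  sums satisfy $Y'_{cj}\ge Y_{cj}-1$. As
  $0=\beta_1\le\dots\le\beta_m=1$, we have
  \[
    \sum_{j=2}^m y'_{cj}\beta_j
    =\sum_{j=2}^m(\beta_j-\beta_{j-1})Y'_{cj}
    \ge\sum_{j=2}^m y_{cj}\beta_j-1 .
  \]
  By repeatedly extracting perfect matchings, we write $y'$ as a sum of
  $t$ permutation matrices. Each of them describes a vote with $p$ in the
  first position, and together these votes contribute
  $-\sum_jy'_{cj}\beta_j$ to the lead of $c$.
\end{proof}

We can now describe the two-pass algorithm. Its first pass is the greedy
purchase of~\cite{ef}. For approval vectors, whose penalties are $0$ or
$1$, a greedy purchase alone gives a 2-approximation by
Lemma~\ref{lem:lead}. For Borda it does not. If $m-1$ voters all rank $c$
first and $p$ second, then one bribed voter can make $p$ win by ranking
$c$ last, whereas moving $p$ up requires bribing half of the voters.

\begin{figure}[t]
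  \begin{tabbing}
    123\=123\=123\=123\=\kill
    \>\textbf{procedure} $\calA(E,H)$\\
    \>\textbf{begin}\\
    \>\>\textbf{if} $p$ is a winner in $E$ \textbf{then return} $E$;\\
    \>\>$D=\lead(E)$; \ $t=\lceil(H+1)/\gamma\rceil$;\\
    \>\>obtain $E'$ from $E$ by moving $p$ to the top of the\\
    \>\>\>$\min\{t,n\}$ votes in which his penalty is largest;\\
    \>\>\textbf{if} $p$ is a winner in $E'$ \textbf{then return} $E'$;\\
    \>\>set $a_{cv}=\max\{0,-z_v(c)\}$, with $z_v(c)$ computed in $E'$;\\
    \>\>set $x_v=t/n$ for all $v$, and $y_{cj}=t/(m-1)$ for all $c,j$;\\
    \>\>$S=\round(a,x,H/D)$;\\
    \>\>obtain $E''$ from $E'$ by replacing the votes of $S$ with $\votes(y)$;\\
    \>\>\textbf{return} $E''$;\\
    \>\textbf{end}
  \end{tabbing}
  \caption{\label{fig:A}Algorithm $\calA$.}
\end{figure}

\begin{proposition}\label{prop:twopass}
  For an election $E$ and a positive integer $H$, algorithm $\calA$ of
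  Figure~\ref{fig:A} runs in polynomial time and changes at most
  $2\lceil(H+1)/\gamma\rceil$ votes. If $D=\lead(E)$ is positive and
  \begin{equation}\label{eq:H}
    H\ge8D\qquad\text{and}\qquad H\ln(1+H/D)\ge3\ln m,
  \end{equation}
  then $p$ is a winner of the election returned by $\calA$.
\end{proposition}
\begin{proof}
  Each pass changes at most $t$ votes, and the bound on the running time
  follows from Lemmas~\ref{lem:round} and~\ref{lem:votes}. Assume
  that~\eqref{eq:H} holds and that $p$ does not win in $E'$; in
  particular, $t<n$.

  By Lemma~\ref{lem:lead}, the $t$ largest penalties of $p$ in $E$ sum to
  less than $D$. The smallest of them is thus below $D/t$, and so the
  penalty of $p$ is below $D/t$ in every vote of $E'$. From now on,
  $z_v(c)$ refers to $E'$. Fix a rival $c$, and set
  \[
    \rho=t/n,\qquad d=d_{E'}(c),\qquad Z=\sum_{v\in V}\max\{0,z_v(c)\}.
  \]
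  The first pass does not increase any lead, so $d\le D$. Further,
  $z_v(c)$ is at most the penalty of $p$ in the vote of $v$, so
  \begin{equation}\label{eq:Z}
    \rho Z\le D .
  \end{equation}

  By Lemma~\ref{lem:votes}, the votes cast in the second pass contribute
  at most $1-\gamma t\le-H$ to the lead of $c$. It therefore suffices to
  show that the contribution $X=\sum_{v\notin S}z_v(c)$ of the other
  votes is at most $H$.

  If $\rho\ge D/H$, then $X\le Z\le H$ by~\eqref{eq:Z}. Otherwise, let
  $\eta=H/D$ and $\lambda=\ln(1+\eta)$. We have $\eta\rho<1$ and
  $\lambda\ge\ln9>2$. Since $\sum_va_{cv}=Z-d$, Lemma~\ref{lem:round}
  gives
  \[
    X\le d+\sum_{v\in S}a_{cv}
     \le d+\frac{\eta\rho(Z-d)+\ln m}{\lambda}
     =\Bigl(1-\frac{\eta\rho}{\lambda}\Bigr)d
       +\frac{\eta\rho Z}{\lambda}+\frac{\ln m}{\lambda}.
  \]
  The coefficient of $d$ lies in $[0,1]$, so the first term is at most
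  $D\le H/8$. The second term is at most $H/2$ by~\eqref{eq:Z}, and the
  third one is at most $H/3$ by~\eqref{eq:H}. Hence $X<H$, and $p$ is a
  winner in $E''$.
\end{proof}

When the optimum is large, running $\calA$ on the input election loses a
constant factor. To avoid this, we first spend the optimal budget on
reducing the leads. As in~\cite{khh18,khh19}, we use a linear program that
fractionally removes old votes and adds new ones.

\begin{proposition}\label{prop:lp}
  There is a polynomial-time algorithm $\calA'$ that, given an instance
  $I=(C,V,p)$ and $k\in[n]$, either fails or changes at most $k$ votes.
  If $k=\opt(I)$, it does not fail, and the resulting election $E_k$
  satisfies
  \[
    \lead(E_k)\le4\sqrt{k\ln m}+\ln m+1 .
  \]
\end{proposition}
\begin{proof}
  Let $E=(C,V)$. By linear programming, we look for $x\in[0,1]^V$ with
  $\sum_vx_v=k$ and a $k$-plan $y$ such that
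  \begin{equation}\label{eq:lp}
    d_E(c)-\sum_vx_vz_v(c)-\sum_jy_{cj}\beta_j\le0
    \qquad\text{for all } c\ne p,
  \end{equation}
  and we fail if there is no solution. Some optimal bribery ranks $p$
  first in all new votes, and it yields a solution for $k=\opt(I)$.

  Set $a_{cv}=(1-z_v(c))/2\in[0,1]$, and pick a rational $\eta$ between
  $\sqrt{(\ln m)/k}$ and $2\sqrt{(\ln m)/k}$. We obtain $E_k$ by
  replacing the votes of $S=\round(a,x,\eta)$ with $\votes(y)$.

  Fix a rival $c$, and let $\mu=\sum_va_{cv}x_v\le k$. By
  Lemma~\ref{lem:round} and the inequality
  $1/\ln(1+\eta)\le1/\eta+1/2$,
  \[
    \sum_{v\in S}a_{cv}-\mu
    \le\frac{\eta\mu}2+\frac{\ln m}{\eta}+\frac{\ln m}2
    \le2\sqrt{k\ln m}+\frac{\ln m}2 .
  \]
  Since $|S|=\sum_vx_v$, this is equivalent to
  \[
    \sum_{v\in S}z_v(c)\ge\sum_vx_vz_v(c)-4\sqrt{k\ln m}-\ln m .
  \]
  Together with~\eqref{eq:lp} and Lemma~\ref{lem:votes}, this gives the
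  required bound on the lead of $c$ in $E_k$.
\end{proof}

It remains to combine the two algorithms.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Suppose first that we know $k=\opt(I)$. Write $\Delta=\Delta(k,m)$, and
  let $H=\lceil48\Delta\rceil$.

  If $k\le\ln m$, we run $\calA(E_0,H)$ on the input election $E_0$. Its
  largest lead $D$ is at most $2k$ by Lemma~\ref{lem:lead}. Let
  $u=(\ln m)/k\ge1$, so that $\Delta=ku/\ln(eu)$. As $\ln(eu)\le u$, we
  have $\Delta\ge k$, and so $H\ge8D$. As $\ln(eu)\le2\sqrt u$, we have
  $H/D\ge12\sqrt u\ge\sqrt{eu}$, and so
  \[
    H\ln(1+H/D)\ge24\Delta\ln(eu)=24\ln m .
  \]
  Thus, \eqref{eq:H} holds and $\calA$ succeeds.

  If $k>\ln m$, we compute $E_k$ using $\calA'$ and run $\calA(E_k,H)$.
  Now $\Delta\ge\ln m>1$, so $\lead(E_k)\le6\Delta$. Either $p$ already
  wins in $E_k$ or~\eqref{eq:H} holds, and again $\calA$ succeeds.

  In both cases $\Delta\ge1$, and the number of changed votes is at most
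  \[
    k+2\Bigl(\frac{48\Delta+2}{\gamma}+1\Bigr)\le k+\frac{102}{\gamma}\Delta .
  \]
  As $k$ is not known, algorithm $\calB$ runs $\calA(E_k,H)$ for all
  $H\in[n]$ and all $k\in\{0,\dots,n\}$ for which $E_k$ is defined, and
  outputs the smallest successful bribery that it finds. The runs with
  $H=n$ always succeed. If the value of $H$ used above exceeds $n$, then
  so does the claimed bound, which then holds trivially.
\end{proof}

The function $k\ln(e\ln m/k)$ is increasing for $1\le k\le\ln m$, and
$\Delta(k,m)\le k$ for $k>\ln m$. Hence $\Delta(k,m)/k$ is largest at
$k=1$, and we obtain the following approximation ratio.

\begin{corollary}\label{cor:ratio}
  Algorithm $\calB$ has approximation ratio
  $O\bigl(\frac{\log m}{\gamma\log\log m}\bigr)$. In particular, its
  ratio is $O(\log m/\log\log m)$ for Borda and for all convex scoring
  vectors.
\end{corollary}

Unlike the algorithm of~\cite{ef}, ours cannot be extended to arbitrary
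prices unless $\p=\np$. If two voters are free and all others are not,
then asking for a bribery of cost zero amounts to manipulation by two
voters, which is $\np$-hard for Borda~\cite{bnw,dknwx}.

\section{Lower Bounds for Borda}\label{sec:borda}

We will now show that, for Borda, both the ratio in
Corollary~\ref{cor:ratio} and the error term $\sqrt{k\ln m}$ in
Theorem~\ref{thm:main} are optimal up to constant factors. Both
reductions use the fact that, with enough dummy candidates, we can
prescribe the scores of the remaining candidates almost exactly.

A {\em template} consists of a set $R$ of rivals, a set $V$ of $n$
voters, where $n$ is even, and rational {\em target scores}
$\hat s_v(c)\in[0,1]$ for $v\in V$ and $c\in R\cup\{p\}$, such that
$\sum_v\hat s_v(p)\ge3n/4$. For $c\in R$ and $S\subseteq V$, we set
\begin{gather*}
  \hat d(c)=\sum_{v\in V}\bigl(\hat s_v(c)-\hat s_v(p)\bigr),\qquad
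  g_v(c)=1+\hat s_v(c)-\hat s_v(p),\\
  \res(S,c)=\hat d(c)-\sum_{v\in S}g_v(c).
\end{gather*}
Thus, $\res(S,c)$ is the residual lead of $c$ when each voter in $S$
gives the score $1$ to $p$ and the score $0$ to $c$, and all other voters
give the target scores.

\begin{lemma}\label{lem:template}
  Given a template, in polynomial time we can construct a Borda election
  with voters $V$ and $m=8n(|R|+1)+1$ candidates such that, for every
  $S\subseteq V$:
  \begin{enumerate}
  \item[(a)] if $S$ is sufficient, then $\res(S,c)\le\frac14$ for all
    $c\in R$;
  \item[(b)] if $|S|<n/4$ and $\res(S,c)\le-\frac14$ for all $c\in R$,
    then $S$ is sufficient.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The candidates are $p$, the members of $R$, and $m-|R|-1$ dummies. Let
  $\eps=(|R|+1)/(m-1)=1/(8n)$. Every number in $[0,1]$ is within $\eps$
  of at least $|R|+1$ Borda scores. Hence, in each vote we can place the
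  members of $R\cup\{p\}$, one at a time, in distinct positions whose
  scores are within $\eps$ of their targets. The dummies fill the
  remaining positions, in a fixed order in one half of the votes and in
  the opposite order in the other half. From two votes with opposite
  orders a dummy receives at most $1+\eps$ in total. His lead is
  therefore at most
  \[
    \frac n2(1+\eps)-\Bigl(\frac{3n}4-n\eps\Bigr)\le-\frac{n-1}4 .
  \]

  A new vote contributes at least $-1$ to any lead. Thus, after $S$ is
  bribed, the lead of $c\in R$ is at least
  $\res(S,c)-2n\eps=\res(S,c)-\frac14$. This proves~(a).

  For (b), let the voters in $S$ rank $p$ first and the members of $R$
  last, so that they give at most $\eps$ to each member of $R$. The lead
  of $c\in R$ is then at most $\res(S,c)+2n\eps\le0$. The lead of a dummy
  grows by at most $|S|\le(n-1)/4$, so it remains nonpositive.
\end{proof}

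For the approximation ratio, we start from a gap version of
\textsc{set-cover} with a very small optimum. Hardness results of this
type were developed in~\cite{klm,lin}. The version below is obtained by
hashing and enumerating all small ``no''-instances, an idea that we
recall from work of Guruswami and Ren~\cite{gr}. We claim no novelty for
it, and give a complete proof in Appendix~\ref{app:cover}.

\begin{lemma}\label{lem:cover}
  Let $G$ be a graph on $N\ge16$ vertices, let $2\le s\le N$, and let
  $h=\lfloor\ln N/\ln\ln N\rfloor$. In time $\poly(N)$ we can construct a
  set $U$ and a family $\calF$ of subsets of $U$, indexed by the edges of
  $G$, with the following properties. If $G$ has a clique of size $s$,
  then some $\binom s2$ members of $\calF$ cover $U$. Otherwise, no
  subfamily with at most $h$ members covers $U$.
\end{lemma}

The analysis of $\calA$ tells us what a hard election must look like: $p$
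has to be near the top of every vote, and each dangerous rival may be
near the bottom of only a small fraction of the votes. We achieve this by
making tagged copies of each set.

\begin{theorem}\label{thm:ratio}
  Let $f$ be a positive, computable, nondecreasing and unbounded
  function. Unless $\fpt=\wone$, no polynomial-time algorithm for
  {\em Borda}-\textsc{bribery} has approximation ratio
  $\frac{\ln m}{f(m)\ln\ln m}$ for all sufficiently large $m$.
\end{theorem}
\begin{proof}
  We reduce from \textsc{clique}, which is $\wone$-hard when
  parameterized by the clique size $s$~\cite{df}. Let $G$ have $N\ge16$
  vertices, none of them isolated, and let $h$, $U$ and $\calF$ be as in
  Lemma~\ref{lem:cover}. Set $\kappa=\binom s2$, and assume for now that
  $\kappa\le h$.

  We construct a template. The voters are the pairs $(F,\tau)$, where
  $F\in\calF$ and $\tau\in[16h^2]$ is a {\em tag}; thus,
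  $n=16h^2|\calF|$. The rivals in $R$ are the pairs $(u,T)$, where
  $u\in U$ and $T$ is a set of $h$ tags. We say that the voter $(F,\tau)$
  {\em misses} the rival $(u,T)$ if $u\notin F$ and $\tau\in T$. Let
  $q=1/(8h)$, and let $\mu_c$ be the number of voters who miss $c$. We
  have $\mu_c\le h|\calF|=qn/2$. The target scores are
  \[
    \hat s_v(p)=1-q,\qquad
    \hat s_v(c)=\begin{cases}
      0&\text{if $v$ misses $c$,}\\
      1-q+\theta_c&\text{otherwise,}
    \end{cases}
  \]
  where $\theta_c=\bigl(\frac12+(1-q)\mu_c\bigr)/(n-\mu_c)>0$. The
  inequality $\theta_c\le q$ is equivalent to $\frac12+\mu_c\le qn$,
  which holds, so this is indeed a template. The choice of $\theta_c$
  ensures that $\hat d(c)=\frac12$. Further, $g_v(c)=q$ if $v$ misses
  $c$, and $g_v(c)\ge1$ otherwise. Let $I$ be the instance obtained from
  this template by Lemma~\ref{lem:template}.

  Suppose that $G$ has a clique of size $s$. Take $\kappa$ sets that
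  cover $U$, and let $S$ consist of the corresponding voters with tag
  $1$. For each $c\in R$, some voter in $S$ does not miss $c$, so
  $\res(S,c)\le-\frac12$. As $|S|\le h<n/4$, we get $\opt(I)\le\kappa$.

  Suppose now that $G$ has no such clique, and let $S$ be any set of at
  most $h$ voters. Some $u\in U$ lies in none of their sets, and some set
  $T$ of $h$ tags contains all of their tags. Every voter in $S$ misses
  $c=(u,T)$, so $\res(S,c)\ge\frac12-qh=\frac38$ and $S$ is not
  sufficient. Hence $\opt(I)>h$.

  Since $|R|\le|U|(16h^2)^h=N^{O(1)}$, the construction takes polynomial
  time and $N\le m\le N^{O(1)}$. In particular, $\ln m/\ln\ln m\le C_0h$
  for an absolute constant $C_0$. If $N$ is large enough and
  $f(N)\ge C_0\kappa$, an algorithm with the stated ratio outputs a
  bribery of size at most $h$ if and only if $G$ has a clique of size
  $s$. All our assumptions on $N$, including $\kappa\le h$, hold once $N$
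  exceeds a computable function of $s$, and smaller graphs can be handled
  by exhaustive search. This places \textsc{clique} in $\fpt$.
\end{proof}

Next, we consider the additive error. Following the approach of Charikar,
Newman, and Nikolov~\cite{cnn} to the hardness of discrepancy, we use
sign vectors to turn many small violations into a single large one.
Letting the signs of logarithmically many blocks vary independently
yields the factor $\sqrt{\ln m}$.

\begin{theorem}\label{thm:additive}
  There is a constant $\eps_0>0$ such that, unless $\p=\np$, no
  polynomial-time algorithm for {\em Borda}-\textsc{bribery} always finds
  a successful bribery of size at most
  $\opt(I)+\eps_0\sqrt{\opt(I)\ln m}$. This holds even for instances with
  $\opt(I)\ge m^{\eps_0}$.
\end{theorem}
\begin{proof}
  Petrank~\cite{pet} proved that the following problem is $\np$-hard for
  some constant $\delta>0$. Given a set $U$ of size $3k$ and a family of
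  $N$ triples from $U$, distinguish the ``yes''-instances, which have $k$
  disjoint triples, from the ``no''-instances, in which every family of
  disjoint triples has at most $(1-\delta)k$ members. We may assume that
  $k$ is large and that $k\le N\le(3k)^3$.

  We first choose the rivals. Let $\Omega$ be a multiset of $\poly(k)$
  vectors from $\{-1,1\}^U$ such that the coordinates of a random member
  of $\Omega$ are uniform and 4-wise independent; it can be constructed
  in polynomial time~\cite{abi}. Split $U$ into
  $\ell=\lceil\log_2k\rceil$ blocks of size at most $4k/\ell$. Let $R$
  consist of all vectors obtained from a member of $\Omega$ by negating
  any subset of the blocks. Then $|R|=\poly(k)$. We claim that every
  $w\in\mathbb R^U$ satisfies
  \begin{equation}\label{eq:signs}
    \max_{\sigma\in R}\langle\sigma,w\rangle
    \ge\sqrt{\frac{\ell}{12k}}\;\|w\|_1 .
  \end{equation}
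  Indeed, let $w_B$ be the restriction of $w$ to a block $B$, and let
  $X_B=\sum_{u\in B}\sigma_uw_u$ for a random $\sigma\in\Omega$. We have
  $\mathbb E X_B^2=\|w_B\|_2^2$ and $\mathbb E X_B^4\le3\|w_B\|_2^4$. As
  in~\cite{berger}, H\"older's inequality
  $\mathbb E X_B^2\le(\mathbb E|X_B|)^{2/3}(\mathbb E X_B^4)^{1/3}$ gives
  \[
    \mathbb E|X_B|\ge\frac{\|w_B\|_2}{\sqrt3}\ge\frac{\|w_B\|_1}{\sqrt{3|B|}} .
  \]
  Hence, for some $\sigma\in\Omega$, the sum $\sum_B|X_B|$ is at least
  the right-hand side of~\eqref{eq:signs}. Negating the blocks with
  $X_B<0$ proves the claim.

  Our template has one voter for each triple and $17N$ {\em filler}
  voters, so $n=18N$. For $\sigma\in R$, the target scores are
  \begin{align*}
    \hat s_v(p)&=0,&\hat s_v(\sigma)&=\tfrac12+\tfrac16\textstyle\sum_{u\in v}\sigma_u
      &&\text{if $v$ is a triple,}\\
    \hat s_v(p)&=\tfrac78,&\hat s_v(\sigma)&=\tfrac78+\theta_\sigma
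      &&\text{if $v$ is a filler,}
  \end{align*}
  where $\theta_\sigma$ is chosen so that
  \[
    \hat d(\sigma)=\frac{3k}2+\frac16\sum_{u\in U}\sigma_u-\frac14 .
  \]
  This value lies in $[0,2N]$, and the triples contribute between $0$ and
  $N$ to $\hat d(\sigma)$. Thus, $|\theta_\sigma|\le\frac2{17}<\frac18$.
  As $\frac78\cdot17N\ge\frac34n$, we have a template. Let $I$ be the
  instance given by Lemma~\ref{lem:template}; it has $m=\poly(k)$
  candidates.

  Consider a set $S$ of voters. For $u\in U$, let $w_u$ be $1$ minus the
  number of triples in $S$ that contain $u$. A triple $v$ has
  $g_v(\sigma)=\frac32+\frac16\sum_{u\in v}\sigma_u$, and a filler $v$
  has $g_v(\sigma)<\frac32$. Therefore
  \begin{equation}\label{eq:res}
    \res(S,\sigma)\ge\frac32(k-|S|)+\frac16\langle\sigma,w\rangle-\frac14,
  \end{equation}
  with equality if $S$ contains no fillers. If $S$ consists of $k$
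  disjoint triples, then $w=0$ and $\res(S,\sigma)=-\frac14$ for all
  $\sigma$. Since $k<n/4$, a ``yes''-instance gives $\opt(I)\le k$.

  Conversely, if $S$ is sufficient, then Lemma~\ref{lem:template}(a),
  \eqref{eq:res} and~\eqref{eq:signs} imply
  \begin{equation}\label{eq:size}
    |S|\ge k+\frac19\sqrt{\frac{\ell}{12k}}\;\|w\|_1-\frac13 .
  \end{equation}
  In particular, $\opt(I)\ge k=m^{\Omega(1)}$ in all cases. To bound
  $\|w\|_1$, let $w^+$ and $w^-$ be the positive and negative parts of
  $w$. While two triples in $S$ intersect, discard one of them. This
  happens at most $\|w^-\|_1$ times, so the remaining disjoint triples
  leave at most $\|w^+\|_1+3\|w^-\|_1\le3\|w\|_1$ elements uncovered. In
  a ``no''-instance they leave at least $3\delta k$ elements uncovered,
  so $\|w\|_1\ge\delta k$. By~\eqref{eq:size}, we then have
  \[
    \opt(I)\ge k+\frac\delta9\sqrt{\frac{k\ell}{12}}-\frac13 .
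  \]
  Since $\ell=\Omega(\ln m)$, this exceeds $k+\eps_0\sqrt{k\ln m}$ for a
  small enough constant $\eps_0$ and all large $k$. An algorithm with the
  stated guarantee would thus distinguish the two kinds of instances.
\end{proof}

\section{Inapproximability for General Scoring Rules}\label{sec:general}

Theorem~\ref{thm:main} says little when the spread is close to $1/m$. The
next result shows that this is not a weakness of our method.

\begin{theorem}\label{thm:general}
  For every $\eps\in(0,1)$, it is $\np$-hard to approximate
  $\calR_\vecalpha$-\textsc{bribery} within a factor of $m^{1-\eps}$ when
  $\vecalpha$ is part of the input, even if $n\le m$.
\end{theorem}
\begin{proof}
  We reduce from \textsc{3-partition}~\cite{gj}. We are given, in unary,
  integers $a_1,\dots,a_{3N}$ strictly between $B/4$ and $B/2$ that sum
  to $NB$, and we ask whether they can be split into $N$ groups of sum
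  $B$. Set
  \[
    K=(60N^3B)^{\lceil1/\eps\rceil},\qquad W=2K+1,\qquad P=WB,\qquad n=(N+1)P .
  \]
  We describe the scoring vector by unnormalized penalties, so the
  winners are the candidates with the smallest total penalty. There are
  $3N$ {\em large} positions, with penalties $Wa_1,\dots,Wa_{3N}$, and
  $2NP+1$ {\em small} positions, with penalty $1$. All other positions
  have penalty $0$.

  The voters are the residues modulo $n$. The candidates are $p$, the
  {\em group candidates} $c_1,\dots,c_N$, and a candidate $e_{v,i}$ for
  each voter $v$ and each $i\in[3N]$. Thus,
  $n\le m=1+N+3Nn\le20N^2BK$, and so $3Nm^{1-\eps}\le K$.

  Candidate $e_{v,i}$ occupies the $i$-th large position in vote $v$, and
  a small position in each of the votes $v+1,\dots,v+P-Wa_i$. In every
  vote, this fills all large positions and $\sum_i(P-Wa_i)=2NP$ small
  ones. To fill the last small position, we split the voters into
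  intervals $J_0,J_1,\dots,J_{3N}$ of lengths $P,Wa_1,\dots,Wa_{3N}$. The
  voters in $J_0$ give this position to $p$. For $i\ge1$, define $v_i$ by
  $J_i=\{v_i+P-Wa_i+1,\dots,v_i+P\}$; the voters in $J_i$ give the
  position to $e_{v_i,i}$. The voters $v_1,\dots,v_{3N}$ are distinct,
  and since $P<n$, no candidate is placed twice in one vote. All
  candidates not yet placed in a vote get positions of penalty $0$.

  We call the candidates $e_{v_i,i}$ {\em free}, and the other candidates
  $e_{v,i}$ {\em tight}. The total penalty is $P$ for $p$ and for each
  tight candidate, $P+Wa_i$ for the free candidate $e_{v_i,i}$, and $0$
  for each group candidate.

  Suppose that a partition exists. If $a_i$ belongs to the $j$-th group,
  we swap $e_{v_i,i}$ and $c_j$ in vote $v_i$. Then every candidate has
  total penalty $P$, so $3N$ voters suffice.

  Conversely, consider a successful bribery of size at most $K$.
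  Afterwards, the total penalty of $p$, and hence that of every rival, is
  at least $P-K$. Each candidate has gained at most $K$ small positions.
  View the $i$-th large position of vote $v$ as a {\em token} of value
  $a_i$, which is {\em owned} by $e_{v,i}$ and {\em held} by the
  candidate who occupies it after the bribery. Since large penalties are
  multiples of $W>2K$, each group candidate holds tokens of total value
  at least $B$, and each tight candidate $e_{v,i}$ holds tokens of total
  value at least $a_i$.

  We now redistribute the tokens. If a tight candidate does not hold his
  own token, he takes it from its holder and gives all of his current
  tokens in return. This preserves the lower bounds above, and increases
  the number of tight candidates who hold their own tokens. When no such
  exchange is possible, the group candidates hold only tokens owned by
  free candidates. These tokens have values $a_1,\dots,a_{3N}$, which sum
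  to $NB$, so they are split into $N$ groups of sum $B$.

  Thus, the optimum is at most $3N$ for a ``yes''-instance, and exceeds
  $K\ge3Nm^{1-\eps}$ for a ``no''-instance.
\end{proof}

Bribing everybody whenever $p$ is not a winner gives an
$n$-approximation, and Theorem~\ref{thm:general} rules out the ratio
$n^{1-\eps}$. Also, since $1/\gamma<m$, the factor $1/\gamma$ in
Theorem~\ref{thm:main} cannot be replaced by $O((1/\gamma)^{1-\eps})$
unless $\p=\np$.

\section{Conclusions}\label{sec:conclusions}

Under standard complexity assumptions, we have determined the order of
the best approximation ratio and of the best additive error for bribery
under the Borda rule, and we have shown that no comparable guarantee
holds for all scoring rules. Several questions remain. Our lower bounds
concern instances whose optimum is either very small or polynomially
related to $m$; we have not shown that $\Delta(k,m)$ is the right error
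term for every relation between $k$ and $m$. Further, some scoring rules,
such as the approval rules, admit constant approximation ratios, and it
would be useful to characterize the families of scoring vectors with this
property. Finally, one can ask for tight bounds for Condorcet-consistent
rules such as Copeland and maximin.

\begin{thebibliography}{99}

\bibitem{as}
A.~Ageev and M.~Sviridenko.
Pipage rounding: A new method of constructing algorithms with proven
performance guarantee.
{\em Journal of Combinatorial Optimization}, 8(3), 2004.

\bibitem{abi}
N.~Alon, L.~Babai, and A.~Itai.
A fast and simple randomized parallel algorithm for the maximal
independent set problem.
{\em Journal of Algorithms}, 7(4), 1986.

\bibitem{berger}
B.~Berger.
The fourth moment method.
{\em SIAM Journal on Computing}, 26(4), 1997.

\bibitem{bnw}
N.~Betzler, R.~Niedermeier, and G.~Woeginger.
Unweighted coalitional manipulation under the Borda rule is NP-hard.
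In {\em Proceedings of IJCAI}, 2011.

\bibitem{bfhss}
E.~Brelsford, P.~Faliszewski, E.~Hemaspaandra, H.~Schnoor, and I.~Schnoor.
Approximability of manipulating elections.
In {\em Proceedings of AAAI}, 2008.

\bibitem{cnn}
M.~Charikar, A.~Newman, and A.~Nikolov.
Tight hardness results for minimizing discrepancy.
In {\em Proceedings of SODA}, 2011.

\bibitem{dknwx}
J.~Davies, G.~Katsirelos, N.~Narodytska, T.~Walsh, and L.~Xia.
Complexity of and algorithms for the manipulation of Borda, Nanson's and
Baldwin's voting rules.
{\em Artificial Intelligence}, 217, 2014.

\bibitem{df}
R.~Downey and M.~Fellows.
Fixed-parameter tractability and completeness II: On completeness for W[1].
{\em Theoretical Computer Science}, 141, 1995.

\bibitem{ef}
E.~Elkind and P.~Faliszewski.
Approximation algorithms for campaign management.
In {\em Proceedings of WINE}, 2010. arXiv:1004.0334.

\bibitem{efs}
E.~Elkind, P.~Faliszewski, and A.~Slinko.
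Swap bribery.
In {\em Proceedings of SAGT}, 2009.

\bibitem{fhh}
P.~Faliszewski, E.~Hemaspaandra, and L.~Hemaspaandra.
How hard is bribery in elections?
{\em Journal of Artificial Intelligence Research}, 35, 2009.

\bibitem{fhhr}
P.~Faliszewski, E.~Hemaspaandra, L.~Hemaspaandra, and J.~Rothe.
A richer understanding of the complexity of election systems.
arXiv:cs/0609112, 2006.

\bibitem{fms}
P.~Faliszewski, P.~Manurangsi, and K.~Sornat.
Approximation and hardness of Shift-Bribery.
{\em Artificial Intelligence}, 298, 2021.

\bibitem{fst}
P.~Faliszewski, P.~Skowron, and N.~Talmon.
Bribery as a measure of candidate success: Complexity results for
approval-based multiwinner rules.
In {\em Proceedings of AAMAS}, 2017.

\bibitem{gj}
M.~Garey and D.~Johnson.
{\em Computers and Intractability}.
W.~H.~Freeman, 1979.

\bibitem{gr}
V.~Guruswami and X.~Ren.
Almost optimal FPT inapproximability for $k$-SetCover.
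Preprint (cited from memory).

\bibitem{ho}
N.~Harvey and N.~Olver.
Pipage rounding, pessimistic estimators and matrix concentration.
In {\em Proceedings of SODA}, 2014.

\bibitem{klm}
Karthik C.~S., B.~Laekhanukit, and P.~Manurangsi.
On the parameterized complexity of approximating dominating set.
{\em Journal of the ACM}, 66(5), 2019.

\bibitem{khh18}
O.~Keller, A.~Hassidim, and N.~Hazon.
Approximating bribery in scoring rules.
In {\em Proceedings of AAAI}, 2018.

\bibitem{khh19}
O.~Keller, A.~Hassidim, and N.~Hazon.
Approximating weighted and priced bribery in scoring rules.
{\em Journal of Artificial Intelligence Research}, 66, 2019.

\bibitem{lin}
B.~Lin.
A simple gap-producing reduction for the parameterized set cover problem.
In {\em Proceedings of ICALP}, 2019.

\bibitem{pet}
E.~Petrank.
The hardness of approximation: Gap location.
{\em Computational Complexity}, 4(2), 1994.

\bibitem{rag}
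P.~Raghavan.
Probabilistic construction of deterministic algorithms: Approximating
packing integer programs.
{\em Journal of Computer and System Sciences}, 37(2), 1988.

\bibitem{st}
D.~Shmoys and \'E.~Tardos.
An approximation algorithm for the generalized assignment problem.
{\em Mathematical Programming}, 62, 1993.

\bibitem{xia}
L.~Xia.
Computing the margin of victory for various voting rules.
In {\em Proceedings of ACM EC}, 2012.

\bibitem{xcp}
L.~Xia, V.~Conitzer, and A.~Procaccia.
A scheduling approach to coalitional manipulation.
In {\em Proceedings of ACM EC}, 2010.

\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:cover}}\label{app:cover}

Identify the vertices of $G$ with $[N]$, and let
$Q=\lceil2h^2\log_2N\rceil$. The elements of $U$ are the pairs $(\pi,J)$,
where $\pi$ is one of the first $Q$ primes and $J$ is a simple graph on
the residues modulo $\pi$ that has at most $h$ edges and no clique of
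size $s$. The set associated with an edge $\{a,b\}$ of $G$ contains
$(\pi,J)$ unless $\{a\bmod\pi,\,b\bmod\pi\}$ is an edge of $J$.

Each of the first $Q$ primes is at most $Q^2$, and $Q=O(\log^3N)$. Hence
there are at most $Q\cdot Q^{4h}=N^{O(1)}$ pairs to examine. For each of
them, we can look for a clique by trying all subsets of the at most $2h$
non-isolated vertices of $J$. Thus, the construction takes time
$\poly(N)$, with an exponent that does not depend on $s$.

Suppose that $G$ has a clique of size $s$. If the sets associated with
its $\binom s2$ edges did not cover some element $(\pi,J)$, then
reduction modulo $\pi$ would map each of these edges to an edge of $J$.
The vertices of the clique would then have distinct residues that form a
clique of size $s$ in $J$, a contradiction.

Suppose now that $G$ has no clique of size $s$, and take any set of at
most $h$ edges. They have at most $2h$ endpoints. The product of the
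absolute pairwise differences of these endpoints is less than $N^{2h^2}$,
so it has fewer than $Q$ distinct prime factors. Hence the endpoints are
distinct modulo some $\pi$ among the first $Q$ primes. Let $J$ be the
image of the chosen edges modulo $\pi$. Apart from isolated vertices, $J$
is isomorphic to a subgraph of $G$, so it has no clique of size $s$.
Thus, $(\pi,J)$ belongs to $U$, and none of the chosen edges covers
it.\qed

\end{document}
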